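\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\psis}{\psi^{*}}
\newcommand{\bd}{\beta^{\dagger}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}_{\psi}}

\title{The $q$-boson $L$-matrix from two $t$-commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an infinite lattice, the $B$ and $C$-operators of the $q$-boson model act
as half-vertex operators on the Fock space of Jing's $t$-deformed fermions. We
give a short proof of this theorem from Wheeler's thesis. Conjugating a single
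fermion relation produces two operators with $ab=tba$, and the powers of
$a-tb$ then produce the $L$-matrix of the model. The theorem follows by
multiplying over the sites. No Pieri rule, straightening of fermion monomials
or inner product is used.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The $q$-boson model \cite{bb} is an integrable chain whose states are labelled
by partitions. Partitions also label states in the Fock space of the
$t$-deformed fermions of N~Jing \cite{jin1,jin2}, where $t=q^{-2}$. In
theorem~1 of chapter~4 of his thesis \cite{whe}, M~Wheeler proved that in the
infinite lattice limit this correspondence turns the monodromy matrix entries
$B$ and $C$ into half-vertex operators. Of the statements presented as
theorems in \cite{whe}, this is the only one which is not review material, and
it is the subject of this paper. It contains the corresponding result for the
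phase model as the case $t=0$, and it underlies the fermionic derivation of
M~Vuleti\'c's generating function for weighted plane partitions \cite{vul}.
The results of \cite{whe} on the XXZ, Felderhof and height models are
independent of it, and we do not discuss them.

The earlier proofs known to us expand both operators as weighted sums over
interlacing partitions, and compare the weights. For the half-vertex operator
this expansion is the Pieri rule for Hall--Littlewood functions
\cite{mor,mac}, and that is where the work lies. N~Tsilevich \cite{tsi} and
P~Su{\l}kowski \cite{sul} quote the rule. O~Foda and Wheeler \cite{fw,whe}
derive it from the fermions, by straightening unordered monomials with an
infinite family of quadratic identities. In \cite{whe} this takes a
simultaneous induction on two propositions, together with the orthogonality of
the partition states. The shortest direct proof of the rule that we know is
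due to H~Tamvakis \cite[section 2]{tam}. It establishes the same quadratic
identities by one induction, and applies them in a second induction on the
number of rows, with a case distinction on the top two rows.

The proof below expands neither operator. We show that a block of equal
fermions, conjugated by the half-vertex operator, passes through a certain
two-component row vector and leaves one $L$-matrix behind. Doing this once at
each site builds the monodromy matrix, with all fermions already in the correct
order.

Several ingredients have precedents. Equation (\ref{tails}) is a generating
series for the quadratic identities of \cite{fw,tam}, and equation
(\ref{power1}) is a form of the truncation identity for neighbouring fermions
in \cite{fw,whe}. The auxiliary operator $G$ is, up to inversion and a sign,
the half-vertex operator which A~Duval and V~Pasquier \cite{dp} identify with
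Baxter's $Q$-matrix. Passing a vector along a row of $L$-matrices is a standard
device, familiar from Baxter's work \cite{bax} and from the matrix product
Ansatz \cite{dehp}. What we have not found elsewhere is the derivation of
(\ref{tails}) by a single conjugation, and the local relation (\ref{local})
which replaces the Pieri rule.

In sections \ref{boson} and \ref{fermion} we recall the definitions needed to
state the theorem. The only result we quote is Jing's construction of the Fock
space and its Heisenberg operators, on which \cite{whe} is also based. Section
\ref{infinite} contains the theorem and its proof.

\section{$q$-boson lattice}
\label{boson}

Throughout, $t$ is a complex number with $|t|<1$ and $x$ is an indeterminate,
as in \cite{whe}. We suppress the dependence of operators on $t$, and write
$[n]!=\prod_{i=1}^{n}(1-t^i)$.

\subsection{The spaces $\V$ and $\V^{*}$}

The space $\V$ has a basis of vectors $|n\rangle=\otimes_{r\geq0}|n_r\rangle_r$,
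where the $n_r$ are non-negative integers, finitely many of them non-zero. A
lattice with sites $0,\ldots,M$ corresponds to taking $n_r=0$ for $r>M$. Let
$\beta_r,\bd_r$ be the $q$-boson operators of \cite{whe} multiplied by
$(1-t)^{1/2}$. They act at site $r$ by
\begin{align}
\bd_0|k\rangle_0&=|k+1\rangle_0, &
\beta_0|k\rangle_0&=(1-t^k)|k-1\rangle_0, \nonumber\\
\bd_r|k\rangle_r&=(1-t^{k+1})|k+1\rangle_r, &
\beta_r|k\rangle_r&=|k-1\rangle_r \qquad (r\geq1),
\label{rep}
\end{align}
where $|{-1}\rangle_r=0$. The dual space $\V^{*}$ has the basis $\langle n|$.
The right action on it is given by (\ref{rep}) with kets replaced by bras, and
with $\beta_r$ and $\bd_r$ interchanged.

We identify $\V$ with the polynomials in $X_0,X_1,\ldots$ by setting
$|n\rangle=X_0^{n_0}\prod_{r\geq1}X_r^{n_r}/[n_r]!$. The action is then the
same at every site,
\begin{align}
\bd_rX_r^k=X_r^{k+1},\qquad \beta_rX_r^k=(1-t^k)X_r^{k-1}.
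\label{poly}
\end{align}

\subsection{$L$-matrix and the operators $\BB_M$, $\CC_M$}

The $L$-matrix and the monodromy matrix are
\begin{align}
L_r(x)=\begin{pmatrix}x^{-1/2}&\bd_r\\ \beta_r&x^{1/2}\end{pmatrix},
\qquad
L_M(x)\cdots L_0(x)=\begin{pmatrix}A(x)&B(x)\\ C(x)&D(x)\end{pmatrix},
\end{align}
and we put $\BB_M=x^{M/2}B(x)$, $\CC_M=x^{M/2}C(1/x)$ and
$\DD_M=x^{(M+1)/2}D(x)$. Conjugating $x^{1/2}L_r(x)$ by
${\rm diag}(1,x^{1/2})$ removes the square roots, and gives
\begin{align}
\begin{pmatrix}\BB_M\\ \DD_M\end{pmatrix}
=K_M\cdots K_0\begin{pmatrix}0\\1\end{pmatrix},
\qquad
K_r=\begin{pmatrix}1&\bd_r\\ x\beta_r&x\end{pmatrix}.
\label{K}
\end{align}
Equivalently, $\BB_0=\bd_0$, $\DD_0=x$ and
\begin{align}
\BB_M=\BB_{M-1}+\bd_M\DD_{M-1},\qquad
\DD_M=x\beta_M\BB_{M-1}+x\DD_{M-1}.
\label{rec}
\end{align}
In particular $\BB_M$ raises the total degree in the $X_r$ by one, and $\DD_M$
preserves it.

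Swapping both the rows and the columns of $L_r(1/x)$ gives $L_r(x)$ with
$\beta_r$ and $\bd_r$ interchanged. So $\CC_M$ is obtained from $\BB_M$ by this
interchange. Since operators at different sites commute,
\begin{align}
\text{the linear map } |m\rangle\mapsto\langle m| \text{ sends }
\BB_M|n\rangle \text{ to } \langle n|\CC_M .
\label{BtoC}
\end{align}

\section{$t$-fermions and half-vertex operators}
\label{fermion}

\subsection{The Fock spaces $\F$ and $\F^{*}$}

The $t$-fermions $\psi_m,\psis_m$, $m\in\mathbb{Z}$, have charges $+1,-1$ and
obey
\begin{align}
\psi_m\psi_n+\psi_n\psi_m&=t\psi_{m+1}\psi_{n-1}+t\psi_{n+1}\psi_{m-1},
\label{ac1}\\
\psis_m\psis_n+\psis_n\psis_m&=t\psis_{m-1}\psis_{n+1}+t\psis_{n-1}\psis_{m+1},
\\
\psi_m\psis_n+\psis_n\psi_m&=t\psi_{m-1}\psis_{n-1}+t\psis_{n+1}\psi_{m+1}
+(1-t)^2\delta_{m,n}.
\label{ac3}
\end{align}
Their Fock space $\F$ is generated from a vector $|0\rangle$ with
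$\psi_m|0\rangle=\psis_n|0\rangle=0$ for $m<0\leq n$. The charged vacua are
$|l\rangle=\psi_{l-1}\cdots\psi_0|0\rangle$ and
$|{-l}\rangle=\psis_{-l}\cdots\psis_{-1}|0\rangle$. The Heisenberg operators
$H_m$, $m\neq0$, and the half-vertex operators are\footnote{In subsection 4.2.5
of \cite{whe} the factor $1-t^{|m|}$ is printed only for $m<0$. The relations
(\ref{heis}), which are what \cite{whe} uses, require the same normalization for
$m$ and $-m$, because the symmetry $\theta$ below exchanges the two sums.}
\begin{align}
H_m=\frac{\sum_{i\in\mathbb{Z}}\psi_i\psis_{i+m}}{(1-t)(1-t^{|m|})},
\qquad
\Gamma_{\pm}(x)=\exp\Big(\sum_{n\geq1}\frac{1-t^n}{n}\,x^nH_{\pm n}\Big).
\end{align}

The linear anti-involution $\theta$ which exchanges $\psi_m$ and $\psis_m$
preserves the system (\ref{ac1})--(\ref{ac3}). It exchanges $H_m$ with
$H_{-m}$, and hence $\Gamma_-(x)$ with $\Gamma_+(x)$. The dual Fock space
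$\F^{*}$ is the mirror image of $\F$ under
$g|0\rangle\mapsto\langle0|\theta(g)$, and we call this map $\theta$ as well.

\subsection{Jing's boson-fermion correspondence}

We use the following description of $\F$, due to Jing \cite{jin2}. Other
accounts are \cite[section 2]{sul} and \cite{nr}. The $H_m$ preserve charge and
satisfy
\begin{align}
[H_m,H_n]=\frac{m\,\delta_{m+n,0}}{1-t^{|m|}},\qquad
[H_m,\psi_n]=\psi_{n-m},\qquad [H_m,\psis_n]=-\psis_{n+m}.
\label{heis}
\end{align}
The subspace of charge $c$ is freely generated from $|c\rangle$ by the
commuting operators $H_{-1},H_{-2},\ldots$, and $H_n|c\rangle=0$ for $n>0$. Let
$S$ be the operator which commutes with all $H_m$ and sends each $|c\rangle$ to
$|c+1\rangle$. Then on the subspace of charge $c$
\begin{align}
\sum_{m\in\mathbb{Z}}\psi_mz^{m-c}=\Gamma_-(z)\,\Gamma_+(1/z)^{-1}S.
\label{vertex}
\end{align}

\subsection{The operators $Q_r$}

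For $r\in\mathbb{Z}$, let $Q_r$ be the operator which acts on the subspace of
charge $c$ as $\psi_{r+c}$. The next lemma lists the properties of $Q_r$ that we
need.

\begin{lemma}
For all $r,c\in\mathbb{Z}$ and $n\geq1$,
\begin{align}
Q_rQ_{r+1}&=t\,Q_{r+1}Q_r,\label{Q1}\\
[H_{-n},Q_r]&=Q_{r+n},\label{Q2}\\
\sum_{j\geq0}x^jQ_j|c-1\rangle&=\Gamma_-(x)|c\rangle.\label{Q3}
\end{align}
\end{lemma}

\begin{proof}
On the subspace of charge $c$, equation (\ref{Q1}) is the case $m=n=r+c+1$ of
(\ref{ac1}). Equation (\ref{Q2}) is the second relation in (\ref{heis}). For
(\ref{Q3}), apply (\ref{vertex}) to the vacuum $|c-1\rangle$ and note that
$\Gamma_+$ fixes $|c\rangle$.
\end{proof}

\subsection{Partition states and the maps $\M$, $\M^{*}$}

A partition $\nu$ with $l$ non-zero parts labels the states
\begin{align}
|\nu)=\psi_{\nu_1-1}\cdots\psi_{\nu_l-l}|{-l}\rangle
=Q_{\nu_1}\cdots Q_{\nu_l}|{-l}\rangle,
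\qquad (\nu|=\theta|\nu).
\end{align}
Given $|n\rangle$, let $\nu$ have $n_r$ parts equal to $r$ for each $r\geq1$,
and put $b_\nu=\prod_{r\geq1}[n_r]!$. The linear maps $\M:\V\to\F$ and
$\M^{*}:\V^{*}\to\F^{*}$ are defined by
\begin{align}
\M|n\rangle=\frac{1}{b_\nu}|\nu),\qquad
\langle n|\M^{*}=\frac{1}{b_\nu}(\nu|.
\label{maps}
\end{align}

In the polynomial picture $\M$ is an ordered substitution. For $f\in\V$, let
$\rho(f)$ be the operator obtained by replacing each monomial
$X_0^{n_0}\cdots X_M^{n_M}$ with $Q_M^{n_M}\cdots Q_0^{n_0}$. The constant term
of (\ref{Q3}) is $Q_0|c-1\rangle=|c\rangle$, so
\begin{align}
\M f=\rho(f)|{-N}\rangle\qquad\text{if $f$ is homogeneous of degree $N$.}
\label{subst}
\end{align}
All maps are extended to power series in $x$ coefficient by coefficient, and
$\rho$ is applied to matrices entry by entry.

\section{Infinite lattice limit}
\label{infinite}

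\subsection{$\BB_M$ and $\CC_M$ as half-vertex operators}

\begin{theorem}[{\cite[subsection 4.5.1]{whe}}]
Let $|n\rangle$ and $\langle n|$ be basis vectors of $\V$ and $\V^{*}$, with
corresponding partition $\nu$. The coefficient of each power of $x$ in
$\BB_M|n\rangle$ and $\langle n|\CC_M$ is independent of $M$ for large $M$, and
\begin{align}
\M\Big[\lim_{M\to\infty}\BB_M|n\rangle\Big]&=\frac{1}{b_\nu}\,\Gamma_-(x)|\nu),
\label{thmB}\\
\Big[\lim_{M\to\infty}\langle n|\CC_M\Big]\M^{*}&=\frac{1}{b_\nu}\,(\nu|\Gamma_+(x).
\label{thmC}
\end{align}
\end{theorem}

\begin{proof}
There are three steps. We construct the $t$-commuting operators, use them to
treat a single site, and then multiply over the sites. All operators are formal
power series in $x$, and we abbreviate $\Gamma=\Gamma_-(x)$.

\medskip\noindent
{\bf Step 1. (Conjugation.)} Put
\begin{align*}
Y_r=\sum_{j\geq0}x^jQ_{r+j},\qquad
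P_r=\Gamma Q_r\Gamma^{-1},\qquad
G=\exp\Big(\sum_{n\geq1}\frac{x^n}{n}H_{-n}\Big).
\end{align*}
By (\ref{Q2}), the series $Q(z)=\sum_rQ_rz^r$ satisfies
$[H_{-n},Q(z)]=z^{-n}Q(z)$. Conjugation by $G$ therefore multiplies $Q(z)$ by
$1/(1-x/z)$, and conjugation by $\Gamma$ multiplies it by $(1-tx/z)/(1-x/z)$.
Taking the coefficient of $z^r$ gives
\begin{align}
GQ_rG^{-1}=Y_r,\qquad P_r=Y_r-txY_{r+1}.
\end{align}
Hence conjugating (\ref{Q1}) by $G$ yields
\begin{align}
Y_rY_{r+1}=t\,Y_{r+1}Y_r.
\label{tails}
\end{align}

\medskip\noindent
{\bf Step 2. (One site.)} Fix $r$, and write $a=Y_r$ and $b=xY_{r+1}$. Then
$ab=tba$, while $Q_r=a-b$ and $P_r=a-tb$. It follows that
\begin{align*}
P_r\,a=a^2-ab=a\,Q_r,\qquad P_r\,b=tba-tb^2=t\,b\,Q_r,
\end{align*}
and so, for $k\geq1$,
\begin{align}
P_r^k&=P_r^{k-1}(a-tb)=(a-t^kb)\,Q_r^{k-1}=Q_r^k+b\,(1-t^k)Q_r^{k-1},
\label{power1}\\
P_r^k\,a&=a\,Q_r^k=Q_r^{k+1}+b\,Q_r^k.
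\end{align}
These are the two components of the equation
\begin{align}
P_r^k\,\big(1,\;Y_r\big)
=\big(1,\;Y_{r+1}\big)
\begin{pmatrix}Q_r^k&Q_r^{k+1}\\ x(1-t^k)Q_r^{k-1}&xQ_r^k\end{pmatrix}
=\big(1,\;Y_{r+1}\big)\,\rho\big(K_rX_r^k\big),
\label{local}
\end{align}
where the last equality is (\ref{poly}) and (\ref{K}). For $k=0$ the lower left
entry is zero, and (\ref{local}) still holds because $Y_r=Q_r+xY_{r+1}$.

\medskip\noindent
{\bf Step 3. (All sites.)} Let $f=b_\nu|n\rangle=\prod_rX_r^{n_r}$ have degree
$N$. Choose $I\geq0$ with $n_r=0$ for all $r>I$, and let $M\geq I$. Using
(\ref{local}) at $r=0,1,\ldots,M$ in turn,
\begin{align*}
\Gamma\rho(f)\Gamma^{-1}\big(1,\;Y_0\big)
&=P_M^{n_M}\cdots P_0^{n_0}\big(1,\;Y_0\big)\\
&=\big(1,\;Y_{M+1}\big)\,\rho\big(K_MX_M^{n_M}\big)\cdots\rho\big(K_0X_0^{n_0}\big)
=\big(1,\;Y_{M+1}\big)\,\rho\big(K_M\cdots K_0f\big).
\end{align*}
The last equality holds because the entries of $K_r$ act only on $X_r$, and the
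factors stand in the order prescribed by $\rho$.

Apply the second component of this equation to $|{-N-1}\rangle$. On the left,
(\ref{Q3}) gives $\Gamma^{-1}Y_0|{-N-1}\rangle=|{-N}\rangle$. On the right, the
second column of $K_M\cdots K_0f$ consists of $\BB_Mf$, which is homogeneous of
degree $N+1$, and $\DD_Mf$. By (\ref{subst}) we conclude that
\begin{align}
\Gamma\,\M f=\M\BB_Mf+Y_{M+1}\,\rho(\DD_Mf)\,|{-N-1}\rangle.
\label{finite}
\end{align}
For $M>I$ the polynomial $\BB_{M-1}f$ does not involve $X_M$, so $\beta_M$
annihilates it and (\ref{rec}) gives
\begin{align*}
\DD_Mf=x^{M-I}\,\DD_If,\qquad \BB_Mf-\BB_{M-1}f=x^{M-1-I}X_M\,\DD_If.
\end{align*}
Thus each coefficient of $\BB_Mf$ is eventually constant, and the last term of
(\ref{finite}) tends to zero. Dividing by $b_\nu$ proves (\ref{thmB}). By
(\ref{BtoC}) and (\ref{maps}), applying $\theta$ to (\ref{thmB}) gives
(\ref{thmC}).
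\end{proof}

\begin{example}
Take $f=X_1$ and $M=1$. Then $\BB_1f=X_0X_1+xX_1^2$ and
$\DD_1f=x(1-t)X_0+x^2X_1$, so that (\ref{finite}) reads
\begin{align*}
\Gamma_-(x)|1)=|1)+x\,|1,1)+\sum_{k\geq2}\Big[(1-t)x^{k-1}|k)+x^k|k,1)\Big].
\end{align*}
\end{example}

\subsection{Recovering the sum over interlacing partitions}

The expansion on which the earlier proofs rest can now be read off from
theorem~1. Label the rows and columns of $K_r$ by $0$ and $1$. By (\ref{K}), the
terms of $\BB_M$ correspond to sequences
$\epsilon_0,\ldots,\epsilon_{M+1}\in\{0,1\}$ with $\epsilon_0=1$ and
$\epsilon_{M+1}=0$. The $(\epsilon_{r+1},\epsilon_r)$ entry of $K_r$ changes
$n_r$ by $\epsilon_r-\epsilon_{r+1}$ and carries the factor
$x^{\epsilon_{r+1}}$. It carries a further factor $1-t^{n_r}$ when it lowers
$n_r$, which cannot happen at $r=0$.

For each $r\geq1$, the number of parts of size at least $r$ therefore grows by
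$\epsilon_r$. So the non-zero terms give precisely the partitions $\mu$ obtained
by adding at most one box to each of the first $M$ columns of $\nu$. Letting
$M\to\infty$, and writing $m_r$ for the number of parts of $\mu$ equal to $r$,
we obtain the Pieri rule
\begin{align}
\Gamma_-(x)|\nu)=\sum_{\mu_1\geq\nu_1\geq\mu_2\geq\nu_2\geq\cdots}
x^{|\mu|-|\nu|}\prod_{r\geq1:\ m_r=n_r-1}(1-t^{n_r})\ |\mu).
\end{align}

\section{Conclusion}

We have derived the identification of the $B$ and $C$-operators with
half-vertex operators from one local relation, equation (\ref{local}). That
relation is a consequence of $ab=tba$, which in turn is a conjugate of
$\psi_m^2=t\psi_{m+1}\psi_{m-1}$. We end with two comments.

{\bf 1.} The argument gives slightly more than the limit. Equation
(\ref{finite}) is exact on every finite lattice, and shows that the difference
between the half-vertex operator and the $B$-operator is governed by the
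$D$-operator.

{\bf 2.} The thesis \cite{whe} asks for a fermionic treatment of the Macdonald
case. Our proof does not supply one. The vector $(1,Y_r)$ suffices here because
conjugation by $\Gamma_-(x)$ multiplies $Q(z)$ by a rational function with a
single pole. In the Macdonald case the multiplier is an infinite product, so we
would expect a vector with infinitely many components to be needed.

\end{document}
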